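# Topological representations of analytic ideals: a Tukey dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwela and Sabok proved that an ideal has a topological representation if and only if it is tall and countably separated. We show that, for analytic ideals, the separating family need not be assumed: an analytic ideal has a topological representation if and only if it is tall, weakly selective and not of maximal Tukey type. Without the Tukey condition, the ideal still contains a representable ideal. It follows that there is no tall analytic Ramsey ideal, which answers a question of Hrušák. We also construct a tall, weakly selective $F_{\sigma\delta}$ ideal with no representable restriction to a positive set. All three theorems are proved in ZFC.

## 1. Introduction

Ideals on $\omega$ are proper and contain all finite sets. Sets outside an ideal $J$ are *positive*. The ideal $J$ is:

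- *tall* (or *dense*) if every infinite set has an infinite subset in $J$;
- *weakly selective* if, whenever a positive set is partitioned into members of $J$, it has a positive subset meeting each piece in at most one point;
- *countably separated* if there are sets $c_n\subseteq\omega$ such that for all $a\in J$ and $b\notin J$, some $n$ satisfies $c_n\cap a=\emptyset$ and $c_n\cap b\notin J$;
- *Ramsey* if every 2-colouring of the pairs of a positive set has a positive homogeneous set.

The ideal $J$ *has a topological representation*, or is *representable*, if it is isomorphic to $\{a\subseteq D:\overline a\in I\}$. Here $D$ is a countable dense subset of a separable metrizable space, and $I$ is a $\sigma$-ideal on that space containing the singletons.

A subfamily of $J$ is *strongly unbounded* if each of its infinite subfamilies has positive union. We call $J$ *Tukey maximal* if every directed set of size at most $\mathfrak c$ is Tukey reducible to $(J,\subseteq)$. We need only two standard facts [BL, §3]. A strongly unbounded family of size $\mathfrak c$ makes $J$ Tukey maximal, and a Tukey maximal ideal contains an uncountable strongly unbounded family.

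### Previous results

**Theorem (Kwela–Sabok [KS, Theorem 1.1]).** *An ideal is representable if and only if it is tall and countably separated.*

To my knowledge this is the best characterization available. Kwela and Sabok also proved that analytic representable ideals are $F_{\sigma\delta}$, and that coanalytic weakly selective ideals are intersections of representable ideals.

Sabok and Zapletal [SZ] showed that representable ideals are tall and weakly selective, and conjectured the converse for $F_{\sigma\delta}$ ideals. The survey [U] lists this conjecture as open. I recall that an unpublished extended version of [KZ] gives a counterexample, so I claim no priority for the failure of the conjecture itself.

Hrušák asked whether there is a tall Borel, or analytic, Ramsey ideal ([H, Question 5.19]; see also [HMTU]). There are no tall analytic ideals with the stronger properties of being selective [M], semiselective [F] or Galvin [CDU]. There is, however, a tall coanalytic Ramsey ideal [HMTU]. The question is stated as open in the 2026 papers [CDU] and [P].

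### New results

**Theorem A.** *For an analytic ideal $J$ the following are equivalent.*

1. *$J$ is countably separated.*
2. *$J$ is weakly selective and has no uncountable strongly unbounded subfamily.*
3. *$J$ is weakly selective and is not Tukey maximal.*
4. *$J$ is weakly selective and has no nonempty perfect strongly unbounded subfamily.*

*Consequently, an analytic ideal is representable if and only if it is tall, weakly selective and not Tukey maximal.*

Thus a tall, weakly selective analytic ideal satisfies exactly one of two alternatives: it is representable, or it contains a perfect strongly unbounded family. This is a corrected form of the Sabok–Zapletal conjecture, in which being $F_{\sigma\delta}$ is a consequence rather than a hypothesis. In particular, among such ideals representability depends only on the cofinal type.

Part of the representation survives in the second alternative.

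**Theorem B.** *Let $J$ be a tall, weakly selective analytic ideal. There is an injection $e:\omega\to2^\omega$ such that $a\in J$ whenever $\overline{e[a]}$ is countable. In particular, $J$ contains a representable ideal.*

**Corollary.** *There is no tall analytic Ramsey ideal.*

The Tukey condition in Theorem A cannot be dropped, even if one may pass to a positive set.

**Theorem C.** *There is a tall, weakly selective $F_{\sigma\delta}$ ideal $J$ such that $J{\restriction}b=J\cap\mathcal P(b)$ is Tukey maximal for every positive $b$. No such restriction is representable, or even a countable intersection of representable ideals.*

This refutes the local representation statement that [P, Corollary 3.6] identifies as a possible route to Hrušák's question.

The main tool is Lemma 3.1, which produces the countable families needed for both Theorem A and Theorem B.

## 2. Vanishing sequences

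Call a sequence $(B_n)$ of subsets of $\omega$ *vanishing* if $\bigcup_nH_n\in J$ for every choice of finite sets $H_n\subseteq B_n$. Shrinking the terms preserves this property.

**Lemma 2.1.** *Let $J$ be weakly selective and let $(B_n)$ be vanishing.*

*(a) If $A_n\subseteq B_n$ and $A_n\in J$ for all $n$, then $\bigcup_nA_n\in J$.*

*(b) If $b$ is positive, then $b\setminus B_n$ is positive for some $n$.*

*Proof.* (a) Otherwise the partition of $\bigcup_nA_n$ into the sets $A_n\setminus\bigcup_{i<n}A_i$ has a positive selector. This is impossible because $(B_n)$ is vanishing.

(b) Suppose that $b\setminus B_n\in J$ for all $n$. Then
$$A_n=b\cap B_n\cap\bigl(\{n\}\cup(\omega\setminus B_{n+1})\bigr)$$
belongs to $J$, and these sets cover $b\cap B_0$. By (a), $b\cap B_0\in J$. Hence $b\in J$. ∎

For an analytic ideal $J$, fix a continuous surjection $f:\omega^\omega\to J$. For $\sigma\in\omega^{<\omega}$ let $[\sigma]=\{w\in\omega^\omega:\sigma\subseteq w\}$ and
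$$F_\sigma=\{k<|\sigma|:k\in f(w)\text{ for all }w\in[\sigma]\}.$$
These finite sets increase with $\sigma$, and $f(w)=\bigcup_nF_{w\restriction n}$.

Consider pairs $(s,E)$ with $s\in\omega^{<\omega}$ and $E\subseteq\omega$ finite. Call such a pair *consistent* if $E\subseteq F_\sigma$ for some $\sigma\supseteq s$. Equivalently, $E\subseteq f(w)$ for some $w\in[s]$.

**Lemma 2.2.** *Let $J$ be analytic and weakly selective, and let $(D_n)$ be a decreasing sequence of subsets of $\omega$. Let $W$ be a set of consistent pairs containing $(\emptyset,\emptyset)$. Suppose that for every $(s,E)\in W$ there is $n$ such that*
$$\forall k\in D_n\ \exists(s',E')\in W\quad s'\supsetneq s\ \text{ and }\ E'\supseteq E\cup\{k\}.$$
*Then $(D_n)$ is vanishing.*

*Proof.* For each $p\in W$ fix such a number $n(p)$, and for each $k\in D_{n(p)}$ fix such a pair $p*k$. We define *legal* finite sequences $t$, and pairs $p_t\in W$, by recursion. The empty sequence is legal, with $p_\emptyset=(\emptyset,\emptyset)$. If $t$ is legal and $k\in D_{n(p_t)}$, then $t^\frown k$ is legal and $p_{t^\frown k}=p_t*k$.

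Suppose that all initial segments of $(k_i)_{i<\omega}$ are legal, with associated pairs $(s_i,E_i)$. Choose $w_i\in[s_i]$ with $E_i\subseteq f(w_i)$. Then $w_i\to w=\bigcup_is_i$. Since the $E_i$ increase and $f$ is continuous,
$$\{k_i:i<\omega\}\subseteq\bigcup_iE_i\subseteq f(w)\in J.\tag{1}$$

Now let $b=\bigcup_nH_n$ with $H_n\subseteq D_n$ finite. Each $b\setminus D_n$ is finite. We can therefore choose $0=m_0<m_1<\cdots$ such that $b\setminus m_{j+1}\subseteq D_{n(p_t)}$ for every strictly increasing legal $t$ with all entries below $m_j$.

Suppose that $b$ is positive. We use the standard parity argument, as in [KS, §5]. By weak selectivity, some positive $c\subseteq b\setminus m_1$ meets each interval $[m_j,m_{j+1})$ at most once. We may assume that all the intervals it meets have indices of the same parity.

Enumerate $c$ increasingly as $(k_i)$. If $k_i\in[m_j,m_{j+1})$, then all earlier terms lie below $m_{j-1}$. By induction, every initial segment of $(k_i)$ is legal. So $c\in J$ by (1), a contradiction. ∎

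Let $T$ be a countable set and let $(H_\tau)_{\tau\in T}$ be finite subsets of $\omega$. A *certificate* for this family consists of a decreasing sequence $(S_n)$ of subsets of $T$ and a set $W$ of consistent pairs, containing $(\emptyset,\emptyset)$, such that
$$\forall(s,E)\in W\ \exists d,n\ \forall\tau\in S_n\quad(s^\frown d,E\cup H_\tau)\in W.$$
If $J$ is weakly selective, Lemma 2.2 shows that for every certificate
$$\text{the sequence }B_n=\bigcup_{\tau\in S_n}H_\tau\text{ is vanishing.}\tag{2}$$
Call a sequence $(\tau_n)$ in $T$ *bad* if no set $f(w)$ includes $H_{\tau_n}$ for infinitely many $n$.

The next lemma is an unfolded form of Louveau's ultrafilter Ramsey theorem [L], whose method was applied to ideals in [KZ]. It does not use weak selectivity.

**Lemma 2.3.** *Let $\mathcal U$ be an ultrafilter on $T$ and let $R_n\in\mathcal U$ for $n<\omega$. Either there is a certificate with all $S_n\in\mathcal U$, or there is a bad sequence with $\tau_n\in R_n$ for all $n$.*

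*Proof.* Give the inconsistent pairs rank $0$. A pair $(s,E)$ that has no smaller rank gets rank $\alpha>0$ if, for every $d\in\omega$,
$$S(s,E,d)=\{\tau:(s^\frown d,E\cup H_\tau)\text{ has rank}<\alpha\}\in\mathcal U.$$
Let $W$ be the set of pairs that receive no rank.

Suppose that $(\emptyset,\emptyset)\in W$. Each $(s,E)\in W$ is consistent, and for some $d$ the set $\{\tau:(s^\frown d,E\cup H_\tau)\in W\}$ belongs to $\mathcal U$. Enumerate these countably many members of $\mathcal U$, and let $S_n$ be the intersection of the first $n+1$. This gives a certificate.

Suppose instead that $(\emptyset,\emptyset)$ has a rank. There are countably many sets $S(s,E,d)$ with $(s,E)$ of positive rank. Choose $\tau_n\in R_n$ so that each of these sets contains $\tau_n$ for all but finitely many $n$.

Assume that $H_{\tau_n}\subseteq f(w)$ for infinitely many $n$. Any ranked pair $(w{\restriction}i,E)$ with $E\subseteq f(w)$ is consistent, so its rank is positive. We can then choose $n$ with $H_{\tau_n}\subseteq f(w)$ and $\tau_n\in S(w{\restriction}i,E,w(i))$. The pair $(w{\restriction}(i+1),E\cup H_{\tau_n})$ is of the same kind and has smaller rank. Starting from $(\emptyset,\emptyset)$, we obtain an infinite decreasing sequence of ordinals. Hence $(\tau_n)$ is bad. ∎

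## 3. The countability lemma

Let $X$ be a set, and for each $x\in X$ let $\mathcal F_x$ be a filter on $\omega$. These filters may be principal or improper. For $B\subseteq\omega$ put
$$\widehat B=\{x\in X:B\in\mathcal F_x\}.$$
Thus $\widehat\omega=X$ and $\widehat{B\cap C}=\widehat B\cap\widehat C$. In the following lemma, $\sigma$-ideals on $X$ need not contain the singletons.

**Lemma 3.1.** *Let $J$ be analytic and weakly selective. Assume:*

*(H) For every $\sigma$-ideal $\mathcal I$ on $X$ with $X\notin\mathcal I$, there is a vanishing sequence $(B_n)$ with $\widehat{B_n}\notin\mathcal I$ for all $n$.*

*Then there is a countable $\mathcal B\subseteq\mathcal P(\omega)$ such that, for every $x\in X$, some vanishing sequence has all its terms in $\mathcal B\cap\mathcal F_x$.*

The proof is a rank argument in the spirit of the theorem that analytic $\sigma$-ideals of compact sets are $G_\delta$ [KLW].

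*Proof.* A *position* is a triple $(s,E,C)$ with $s\in\omega^{<\omega}$, $E\subseteq\omega$ finite and $C\subseteq\omega$. A *move* at this position is a pair $(d,B)$ with $d\in\omega$ and $B\subseteq C$. The *outcomes* of this move are the positions
$$(s^\frown d,\ E\cup H,\ B),\qquad H\subseteq B\text{ finite}.$$

We assign ranks to some positions. A position $(s,E,C)$ has rank $0$ if $(s,E)$ is inconsistent. For $\alpha>0$, call a move *$\alpha$-safe* if none of its outcomes has rank less than $\alpha$. A position $(s,E,C)$ that has no smaller rank gets rank $\alpha$ if $\widehat C$ cannot be covered by countably many sets $\widehat B$ coming from $\alpha$-safe moves $(d,B)$ at that position.

**Claim.** *If $(s,E,C)$ has a rank, then there is $A\in J$ with $A\subseteq C$ such that $E\cup A\not\subseteq f(w)$ for every $w\in[s]$.*

We argue by induction on the rank $\alpha$. If $\alpha=0$, take $A=\emptyset$.

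Let $\alpha>0$. Let $\mathcal I$ be the $\sigma$-ideal generated by $X\setminus\widehat C$ and the sets $\widehat B$ coming from $\alpha$-safe moves at $(s,E,C)$. By the definition of rank, $X\notin\mathcal I$. Take $(B_n)$ from (H). Since $X\setminus\widehat C\in\mathcal I$, we may replace $B_n$ by $B_n\cap C$ and so assume $B_n\subseteq C$.

As $\widehat{B_n}\notin\mathcal I$, the move $(n,B_n)$ is not $\alpha$-safe. So for some finite $H_n\subseteq B_n$, the position $(s^\frown n,E\cup H_n,B_n)$ has rank less than $\alpha$. Let $A_n\subseteq B_n$ be the member of $J$ given for this position by the inductive hypothesis, and put
$$A=\bigcup_n(H_n\cup A_n)\subseteq C.$$
By Lemma 2.1(a), $A\in J$. Given $w\in[s]$, let $n=w(|s|)$. Then $w\in[s^\frown n]$, so $E\cup H_n\cup A_n\not\subseteq f(w)$. This proves the Claim.

Since $f$ maps onto $J$, the Claim shows that $(\emptyset,\emptyset,\omega)$ has no rank.

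Let $(s,E,C)$ be any unranked position. Then $(s,E)$ is consistent. Apply the definition of rank with $\alpha$ larger than all ranks that occur. We obtain countably many moves $(d,B)$, all of whose outcomes are unranked, such that the sets $\widehat B$ cover $\widehat C$. Fix such a countable family of moves at each unranked position.

Let $\Pi$ be the set of positions reachable from $(\emptyset,\emptyset,\omega)$ by finitely many fixed moves, with arbitrary outcomes. It is countable and consists of unranked positions. Let $\mathcal B$ consist of the finite intersections of third coordinates of members of $\Pi$.

Fix $x\in X$. Choose a decreasing sequence $(D_n)$ in $\mathcal B\cap\mathcal F_x$ such that every member of $\mathcal B\cap\mathcal F_x$ includes some $D_n$. Put
$$W=\{(s,E):(s,E,C)\in\Pi\text{ for some }C\in\mathcal F_x\}.$$
This is a set of consistent pairs containing $(\emptyset,\emptyset)$.

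Let $(s,E)\in W$, with witness $C$. Since $x\in\widehat C$, some fixed move $(d,B)$ at $(s,E,C)$ has $B\in\mathcal F_x$. Also $B\in\mathcal B$, so $D_n\subseteq B$ for some $n$. Then $(s^\frown d,E\cup\{k\})\in W$ for every $k\in D_n$. By Lemma 2.2, $(D_n)$ is vanishing. ∎

## 4. Proof of Theorem B and the Corollary

Let $J$ be tall, analytic and weakly selective.

First, every ultrafilter $\mathcal U$ on $\omega$ contains a vanishing sequence. If $\mathcal U$ is principal, repeat a singleton. Otherwise apply Lemma 2.3 with $T=\omega$, $H_k=\{k\}$ and $R_n=\omega\setminus n$. The range of a bad sequence would be an infinite set with no infinite subset in $J$, contrary to tallness. So there is a certificate with $S_n\in\mathcal U$, and $(S_n)$ is vanishing by (2).

Let $X$ be the set of all ultrafilters on $\omega$, with $\mathcal F_{\mathcal U}=\mathcal U$. We check (H). If $\mathcal I$ is a proper $\sigma$-ideal on $X$, then $\{B:\widehat B\in\mathcal I\}$ is closed under subsets and finite unions and does not contain $\omega$. Some ultrafilter is disjoint from this family, and any vanishing sequence in that ultrafilter is as required.

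Take $\mathcal B$ from Lemma 3.1, add all singletons, and enumerate the result as $\{C_i:i<\omega\}$. Define an injection $e:\omega\to2^\omega$ by
$$e(k)(i)=1\iff k\in C_i.$$
Thus $C_i=e^{-1}[V_i]$, where $V_i=\{z:z(i)=1\}$.

Let $a$ be positive. We show that $\overline{e[a]}$ is uncountable. Put
$$Z=\{z\in2^\omega:a\cap e^{-1}[N]\notin J\text{ for every clopen }N\ni z\}.$$
This is a closed subset of $\overline{e[a]}$. By compactness, $a\cap e^{-1}[N]\in J$ for every clopen $N$ disjoint from $Z$. In particular, $Z\ne\emptyset$.

Suppose that $N\cap Z=\{z\}$ for some clopen $N$. The set $b=a\cap e^{-1}[N]$ is positive. Choose an ultrafilter containing the preimages under $e$ of all neighbourhoods of $z$. It contains a vanishing sequence $(C_{i_n})$, and necessarily $z\in V_{i_n}$ for all $n$. Hence
$$b\setminus C_{i_n}=a\cap e^{-1}[N\setminus V_{i_n}]\in J\qquad\text{for all }n.$$
This contradicts Lemma 2.1(b). So $Z$ is a nonempty perfect set, and $\overline{e[a]}$ is uncountable.

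Therefore $J$ contains $\{a:\overline{e[a]}\text{ is countable}\}$. This ideal is represented by the $\sigma$-ideal of countable subsets of $\overline{e[\omega]}$. ∎

*Proof of the Corollary.* Suppose that $J$ is tall, analytic and Ramsey. Given a partition of a positive set into members of $J$, colour a pair according to whether it lies in one piece. A positive homogeneous set must be a selector. So $J$ is weakly selective.

Take $e$ from Theorem B, and colour a pair $k<l$ according to whether $e(k)<_{\rm lex}e(l)$. An infinite homogeneous set gives a lexicographically monotone sequence in $2^\omega$. Such a sequence converges, so its closure is countable. Thus every homogeneous set belongs to $J$, a contradiction. ∎

## 5. Proof of Theorem A

The implications $(2)\Rightarrow(3)\Rightarrow(4)$ of the theorem follow from the two facts about Tukey maximality recalled in §1. The last sentence of the theorem follows from the equivalence together with the Kwela–Sabok theorem. Two implications remain.

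### Condition 1 implies condition 2

This direction holds for all ideals. Let $(c_n)$ separate $J$.

Suppose that a positive set $b$ is partitioned into members of $J$. For each $n$ with $c_n\cap b$ positive, choose a point of $c_n\cap b$ in a piece not used before. The resulting selector meets every such $c_n$. It therefore cannot be separated from $b$, so it is positive. Hence $J$ is weakly selective.

Let $\mathcal A\subseteq J$ be uncountable, and put $N(a)=\{n:c_n\cap a=\emptyset\}$. There is $a\in\mathcal A$ such that each finite subset of $N(a)$ is contained in $N(a')$ for uncountably many $a'\in\mathcal A$. Indeed, only countably many members of $\mathcal A$ fail this. Choose distinct $a_i\in\mathcal A$ with $N(a)\cap i\subseteq N(a_i)$. For every $n\in N(a)$,
$$c_n\cap\bigcup_ia_i\subseteq a_0\cup\dots\cup a_n\in J.$$
By separation, $\bigcup_ia_i\in J$. So $\mathcal A$ is not strongly unbounded.

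### Constructing a perfect strongly unbounded family

Let $T\subseteq\omega^{<\omega}$ be a nonempty tree with no terminal nodes, and let $[T]$ be its set of branches. A set $S\subseteq T$ is *dense above* $\sigma\in T$ if every extension of $\sigma$ in $T$ has an extension in $S$. It is *somewhere dense* if this holds for some $\sigma$, and *nowhere dense* otherwise. Nowhere dense sets are closed under subsets and finite unions.

**Proposition 5.1.** *Let $J$ be analytic and let $T$ be as above. Either $(F_\tau)_{\tau\in T}$ has a certificate in which every $S_n$ is somewhere dense, or $J$ contains a nonempty perfect strongly unbounded family.*

*Proof.* Assume that there is no such certificate.

**Step 1. For every $x\in[T]$ there is a bad sequence $(\tau_n)$ in $T$ with $\tau_n\supseteq x{\restriction}n$.**

The sets $R_n=\{\tau\in T:\tau\supseteq x{\restriction}n\}$ are decreasing and somewhere dense. So some ultrafilter on $T$ contains all of them and contains no nowhere dense set. Apply Lemma 2.3.

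**Step 2. On a dense $G_\delta$ set $G\subseteq[T]$, such sequences $(\tau_n(x))_n$ can be chosen so that each map $x\mapsto\tau_n(x)$ is locally constant.**

Let $r$ be a real coding $T$ and $(F_\sigma)_{\sigma\in\omega^{<\omega}}$. Being a certificate with somewhere dense terms is arithmetical in $r$. Being a bad sequence is $\Pi^1_1$ in $r$, because $f(w)=\bigcup_iF_{w\restriction i}$. With $f$ defined by this formula, the proofs of Lemma 2.3 and Step 1 use only that the finite sets $F_\sigma$ increase with $\sigma$ and that there is no certificate with somewhere dense terms.

Take a countable transitive model $M$ of a sufficiently large finite fragment of ZFC with $r\in M$. Regard $T$ as a forcing notion, longer nodes being stronger. The set $G$ of branches generic over $M$ is a dense $G_\delta$ subset of $[T]$.

Let $x\in G$. By arithmetical absoluteness, $M[x]$ contains no certificate with somewhere dense terms. Step 1, carried out in $M[x]$, gives a sequence $\tau_n\supseteq x{\restriction}n$ that is bad in $M[x]$. It is bad in the universe as well, by the absoluteness of $\Pi^1_1$ statements for transitive models.

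By the forcing theorem and the maximal principle, a single name in $M$ gives such a sequence for all $x\in G$. Let $(\tau_n(x))_n$ be its interpretation. The value of $\tau_n(x)$ is forced by an initial segment of $x$, so it is locally constant on $G$.

**Step 3. A Cantor scheme.**

The construction resembles that of a perfect Luzin gap [T]. Write $G=\bigcap_jO_j$ with each $O_j$ dense and open in $[T]$. We construct nodes $\sigma_u\in T$ and numbers $n_u\ge|u|$ for $u\in2^{<\omega}$, starting with $\sigma_\emptyset=\emptyset$.

Given $\sigma_u$, choose $x\in G\cap[\sigma_u]$. If $\tau_n(x)$ is an initial segment of $x$, then $F_{\tau_n(x)}\subseteq f(x)$. By badness, this happens for only finitely many $n$. Choose $n_u\ge\max(|u|,|\sigma_u|)$ such that $\tau^u=\tau_{n_u}(x)$ is not an initial segment of $x$. Note that $\tau^u\supseteq\sigma_u$.

Let $\sigma_{u^\frown0}\supseteq\sigma_u$ be an initial segment of $x$ so long that:

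- it is incompatible with $\tau^u$;
- $[\sigma_{u^\frown0}]\cap[T]\subseteq O_{|u|}$;
- $\tau_{n_u}(x')=\tau^u$ for all $x'\in G\cap[\sigma_{u^\frown0}]$.

Let $\sigma_{u^\frown1}\in T$ be an extension of $\tau^u$ with $[\sigma_{u^\frown1}]\cap[T]\subseteq O_{|u|}$.

The map $h(z)=\bigcup_j\sigma_{z\restriction j}$ is continuous from $2^\omega$ into $G$. Put $a_z=f(h(z))\in J$. We claim that
$$z_i\to z\ \text{ and }\ z_i>_{\rm lex}z\text{ for all }i\quad\Longrightarrow\quad\bigcup_ia_{z_i}\notin J.\tag{3}$$
Let $u_i$ be the longest common initial segment of $z$ and $z_i$. Then $u_i^\frown0\subseteq z$ and $u_i^\frown1\subseteq z_i$, so
$$\tau_{n_{u_i}}(h(z))=\tau^{u_i}\subseteq h(z_i).$$
Since $n_{u_i}\to\infty$, the set $\bigcup_ia_{z_i}$ includes $F_{\tau_n(h(z))}$ for infinitely many $n$. The sequence $(\tau_n(h(z)))_n$ is bad, so (3) follows.

**Step 4. Symmetrization.**

A similar device is used in [APR]. Let $\bar z$ be the bitwise complement of $z$, and put $g(z)=a_z\cup a_{\bar z}\in J$.

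Every infinite $Z\subseteq2^\omega$ contains a sequence that converges to some point strictly from one side in the lexicographic order. Either this sequence or the sequence of its complements satisfies the hypothesis of (3). Hence $\bigcup_{z\in Z}g(z)\notin J$.

In particular, the continuous map $g$ is finite-to-one. Its range is an uncountable compact strongly unbounded subfamily of $J$, and so contains a nonempty perfect one. ∎

### Condition 4 implies condition 1

Assume condition 4. We apply Lemma 3.1 with $X=\omega^\omega$ and $\mathcal F_w=\{B:f(w)\subseteq B\}$.

To check (H), let $\mathcal I$ be a proper $\sigma$-ideal on $\omega^\omega$, and put
$$T=\{\sigma:[\sigma]\notin\mathcal I\}.$$
This is a nonempty tree with no terminal nodes, and $\omega^\omega\setminus[T]\in\mathcal I$. Hence $[\sigma]\cap[T]\notin\mathcal I$ for every $\sigma\in T$.

Proposition 5.1 gives a certificate with every $S_n$ somewhere dense in $T$. By (2), the sequence $B_n=\bigcup_{\tau\in S_n}F_\tau$ is vanishing.

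Suppose that $S_n$ is dense above $\sigma\in T$, and let $w\in[\sigma]\cap[T]$. Every initial segment of $w$ has an extension in $S_n$, so $f(w)\subseteq B_n$. Thus $\widehat{B_n}\supseteq[\sigma]\cap[T]$, and $\widehat{B_n}\notin\mathcal I$. This proves (H).

Take the countable family $\mathcal B$ given by Lemma 3.1, and let $a\in J$ and $b\notin J$. There is a vanishing sequence $(B_n)$ in $\mathcal B$ with $a\subseteq B_n$ for all $n$. By Lemma 2.1(b), some $b\setminus B_n$ is positive. So the complements of the members of $\mathcal B$ separate $J$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

### The construction

Let $X=\mathcal P(\omega)^\omega$, a compact zero-dimensional space, with a fixed compatible metric. For a finite sequence $p$ of subsets of $\omega$, let $X_p$ be the set of points of $X$ extending $p$. Each $X_p$ is perfect, and it is nowhere dense in $X$ when $p\neq\emptyset$. Every nonempty relatively open subset of $X_p$ includes some $X_q$.

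Fix points $d_k\in X$ such that every nonempty open set contains $d_k$ for infinitely many $k$. For $C\subseteq X$ and $A\subseteq\omega$ put
$$C^\flat=\{k:d_k\in C\},\qquad A'=\{x\in X:A\cap C^\flat\text{ is infinite for every clopen }C\ni x\}.$$
By compactness, $A\cap B$ is finite whenever $A'\cap B'=\emptyset$.

Let $(V_j)$ list the nonempty clopen subsets of $X$, each infinitely often. For $p$ of length $m\ge1$, let
$$N_j(p)=\{x\in X:x(i)\cap j=p(i)\cap j\text{ for all }i<m,\ \text{ and }(x(m+i))_{i<\omega}\in V_j\}.$$
This is a clopen set meeting $X_p$. Let $k_j(p)$ be the least $k\ge j$ in $p(m-1)\cap N_j(p)^\flat$, if there is one. Let $a_p$ be the set of all $k_j(p)$ that are defined. These sets have three properties.

**(i)** The map $p\mapsto a_p$ is continuous on $\mathcal P(\omega)^m$. Indeed, whether $k\in a_p$ depends only on the sets $p(i)\cap(k+1)$.

**(ii)** We have $a_p\subseteq p(m-1)$ and $a_p'\subseteq X_p$. The second inclusion holds because each point outside $X_p$ has a neighbourhood that misses $N_j(p)$ for all large $j$. In particular, $a_p\cap a_q$ is finite if neither of $p,q$ extends the other.

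**(iii)** If $X_p\subseteq p(m-1)'$, then $a_p'=X_p$. In this case every $k_j(p)$ is defined, and every clopen set meeting $X_p$ includes $N_j(p)$ for infinitely many $j$.

Let $\mathcal S$ be the ideal generated by the finite sets and all the sets $a_p$. By (i), it is $F_\sigma$. Define
$$\Gamma(A)=\{x\in X:A\cap C^\flat\notin\mathcal S\text{ for every clopen }C\ni x\}.$$
This is a closed subset of $A'$, and $\Gamma(A\cup B)=\Gamma(A)\cup\Gamma(B)$. By compactness, for clopen $C$,
$$\Gamma(A)\subseteq C\iff A\setminus C^\flat\in\mathcal S.\tag{4}$$
Also $\Gamma(\omega)=X$. Indeed, $S'$ is nowhere dense for $S\in\mathcal S$, whereas $(C^\flat)'=C$ for clopen $C$.

Put
$$J=\{A\subseteq\omega:\Gamma(A)\text{ includes no }X_p\}.$$
Equivalently, $A\in J$ if and only if $\Gamma(A)\cap X_p$ is nowhere dense in $X_p$ for every $p$. So $J$ is a proper ideal containing $\mathcal S$. It is tall, because every infinite set has an infinite subset $A$ for which $A'$ is a single point.

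### The ideal is $F_{\sigma\delta}$

Call a closed set *$m$-thin* if it includes no $X_p$ with $|p|=m$. Every $m$-thin closed set $K$ lies in an $m$-thin clopen set. To see this, write $K=\bigcap_jC_j$ with the $C_j$ clopen and decreasing. If $X_{p_j}\subseteq C_j$ and $|p_j|=m$ for all $j$, then $X_p\subseteq K$ for any cluster point $p$ of $(p_j)$.

By (4),
$$J=\bigcap_m\ \bigcup_{C\text{ clopen and }m\text{-thin}}\{A:A\setminus C^\flat\in\mathcal S\}.$$
There are only countably many clopen sets, so $J$ is $F_{\sigma\delta}$.

### The ideal is weakly selective

Let $X_p\subseteq\Gamma(b)$, and let $b$ be partitioned into sets $b_i\in J$. By the Baire category theorem, there is a dense subset $\{x_j:j<\omega\}$ of $X_p$ that misses every $\Gamma(b_i)$.

List the pairs $(j,n)$ in order type $\omega$. Recursively choose $l_{j,n}\in b$ such that:

- $l_{j,n}$ lies in a piece not used before;
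- $l_{j,n}\notin\bigcup_{1\le i\le n}a_{x_j\restriction i}$;
- $d_{l_{j,n}}$ is within $2^{-n}$ of $x_j$.

This is possible because $x_j\in\Gamma(b)$, while $x_j\notin\Gamma(E)$ for the set $E$ excluded by the first two requirements.

The set $L_j=\{l_{j,n}:n<\omega\}$ is infinite, and $L_j'=\{x_j\}$. It meets every $a_q$ in a finite set: by construction if $x_j$ extends $q$, and by (ii) otherwise. Hence $x_j\in\Gamma(L_j)$.

The selector $L=\bigcup_jL_j$ therefore satisfies $\Gamma(L)\supseteq X_p$, so it is positive.

### Every positive restriction is Tukey maximal

Let $X_p\subseteq\Gamma(b)$. Removing a member of $\mathcal S$ does not change $\Gamma(b)$. So we may assume that $b$ misses $a_q$ for every nonempty initial segment $q$ of $p$, including $p$ itself.

Choose an infinite $c\subseteq b$ such that $c'$ is a single point. Since $X_p$ is perfect, $X_p\subseteq(b\setminus c)'$. Consider the Cantor set
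$$Y=\{y:b\setminus c\subseteq y\subseteq b\}.$$
For $y\in Y$, properties (ii) and (iii) give $a_{p^\frown y}\subseteq b$ and $a_{p^\frown y}'=X_{p^\frown y}$. Thus $y\mapsto a_{p^\frown y}$ is a continuous injection of $Y$ into $J{\restriction}b$. We show that its range is strongly unbounded.

It suffices to consider $A=\bigcup_ia_{p^\frown y_i}$, where the $y_i\in Y$ are distinct and converge to some $y$. Let $C$ be a clopen set meeting $X_{p^\frown y}$. For all large $i$, the set $C$ meets $X_{p^\frown y_i}$, so $a_{p^\frown y_i}\cap C^\flat$ is infinite.

On the other hand, each generator $a_q$ of $\mathcal S$ has infinite intersection with $a_{p^\frown y_i}$ for at most one $i$. This follows from our assumption on $b$ if $q$ is an initial segment of $p$, and from (ii) otherwise. Hence $A\cap C^\flat\notin\mathcal S$.

Thus $X_{p^\frown y}\subseteq\Gamma(A)$, and $A\notin J$. So $J{\restriction}b$ contains a perfect strongly unbounded family and is Tukey maximal.

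By Theorem A, $J{\restriction}b$ is not countably separated. A countable intersection of representable ideals is countably separated, by the union of their separating families. So $J{\restriction}b$ is not such an intersection. ∎

## 7. Sharpness

None of the three conditions in the characterization of representability can be omitted.

- The ideal of finite sets fails only tallness.
- The ideal of sets of asymptotic density zero fails only weak selectivity. It is an analytic P-ideal, and these are not Tukey maximal [BL].
- The ideal of Theorem C fails only the Tukey condition.

Some definability assumption is also needed. Under CH there is a selective ultrafilter. Its dual ideal is tall and weakly selective, and it is not Tukey maximal [DT]. It is not countably separated, because it is nonmeager, whereas each member of a countably separated ideal misses one of countably many fixed infinite sets.

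Finally, Theorem B and the Corollary fail for coanalytic ideals, by the tall coanalytic Ramsey ideal of [HMTU].
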